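\documentclass[11pt]{amsart}
\usepackage[left=1.25in,right=1.25in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Gm}{\widehat{\mathbb{G}}_m}
\newcommand{\CP}{\mathbb{C}P^\infty}
\newcommand{\Einf}{\mathcal{E}_\infty}
\newcommand{\LE}{LE}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Aut}{Aut}

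\title[Exotic $\Einf$ structures from $p$-bases]{Exotic $\Einf$ structures on
  localized Morava $E$-theory from $p$-bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of VanKoughnett's theorem that $L_{K(1)}E_2$ has $\Einf$
  structures which do not come from $E_2$. Each $p$-basis of its coefficient
  ring yields an $\Einf$ structure by descent from $K$-theory, and the order of
  a logarithmic derivative separates infinitely many of these. By attaching one
  cell, we also recover his theorem that every $\theta$-algebra structure is
  realized. Goerss-Hopkins obstruction theory is not used in the constructions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A formal group satisfying Landweber's flatness condition determines a cohomology
theory, together with a multiplication which is commutative up to homotopy
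\cite{Landweber}. One can ask whether it also determines a coherently
commutative multiplication. For the universal deformation of a height $n$ formal
group over a perfect field $k$ of characteristic $p$, it does: the resulting
spectrum is \textbf{Morava $E$-theory} $E_n$, whose $\Einf$ structure exists and
is unique by the Goerss-Hopkins-Miller theorem \cite{GH1}.

The answer changes when the residue field is imperfect. The first example is the
spectrum $\LE = L_{K(1)}E_2$, which is even periodic with
\[ \pi_0\LE = \Lambda = Wk((x))^\wedge_p, \qquad \Lambda/p = k((x)). \]
VanKoughnett \cite[Theorem 1.3]{V} showed that $\LE$ has \textbf{exotic} $\Einf$
structures, inequivalent to the one it inherits from $E_2$. The purpose of this
article is to give a simpler proof of this theorem, in the following form. The
prime $p$ and the perfect field $k$ are arbitrary.

\begin{thm}[{Theorem \ref{exotic}}]\label{intro exotic}
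  There are infinitely many pairwise inequivalent $\Einf$ rings whose underlying
  homotopy commutative ring spectrum is $L_{K(1)}E_2$. In particular, all but at
  most one of them are exotic.
\end{thm}

In \cite{V}, exotic structures are deduced from a general realization theorem
\cite[Theorem 6.19]{V}. We do not need that theorem, but it follows from the
same construction with one more step. Here $K$ is $p$-adic complex $K$-theory.

\begin{thm}[{Corollary \ref{realization}}]\label{intro realization}
  Every $\theta$-algebra structure on $\Lambda$, and every $\theta$-algebra
  structure on $K_0^\wedge E_2$ which commutes with the action of $\Z_p^\times$,
  is induced by an $\Einf$ structure on the ring spectrum $L_{K(1)}E_2$.
\end{thm}

The idea is that $k((x))$, despite its infinite transcendence degree, has degree
only $p$ over its subfield of $p$th powers. Choose $t \in \Lambda$ which is not
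a $p$th power mod $p$. Then each term of the $K$-based Adams resolution of $\LE$
has homotopy groups which are formally \'etale over those of the corresponding
term for the monoid ring $\Sph[t]$. Such extensions lift uniquely to $\Einf$
rings, so the whole resolution lifts. Its totalization is an $\Einf$ structure
on $\LE$ in which $\theta(t) = 0$. Taking $t = 1 + x^m$ for $m$ prime to $p$
proves Theorem \ref{intro exotic}, because the chain rule recovers $m$ from
$\theta$.

\subsection{Other approaches}

The proof in \cite{V} begins with a modular description of $K_0^\wedge E_2$ and
uses it to extend $\theta$ from $\Lambda$ to that ring. It then applies the
obstruction theory of \cite{GH2}, whose obstruction groups, the Andr\'e-Quillen
cohomology groups of a $\theta$-algebra, are shown to vanish with the help of an
additive splitting of $\LE$. Finally, two $\theta$-algebras are compared by a
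power series calculation involving a second topology on $\Lambda$. None of these
steps appears below. In particular, we neither use nor reprove the modular
interpretations \cite[Theorems 1.1 and 1.2]{V}. Earlier realization results for
smooth coefficient rings, also by obstruction theory, are due to Lawson and
Naumann \cite[Section 5]{LN1}.

The inputs to Theorem \ref{intro exotic} are Landweber's theorem, Lazard's
theorem on isomorphisms of formal groups, the existence of the operation
$\theta$, and Lurie's lifting theorem for relatively perfect maps. The last is
the standard result used to define spherical Witt vectors; it concerns
connective rings and involves neither formal groups nor power operations.
Theorem \ref{intro realization} also uses McClure's calculation of the free
$K(1)$-local $\Einf$ ring, which is itself an input to \cite{GH2}.

Several of the ideas are borrowed. The descent is a version, relative to
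$\Sph[t]$, of the construction of forms of $K$-theory by Galois twisting; see
\cite{Morava}, \cite[Chapter 15]{BL} and \cite{LN2}. Imposing a relation on
$\theta$ by attaching a cell is the method of Hopkins' construction of
$K(1)$-local $\mathit{tmf}$ \cite{Hopkins}. The derivative of a Frobenius lift
divided by $p$ is a classical invariant, used for instance by Mochizuki
\cite{Mochizuki}. The power operation of the inherited $\Einf$ structure on
$\LE$ has been computed by Wu \cite{Wu}, but we will not need to know it.

\subsection{Outline of the paper}

Sections 2 and 3 collect background on $p$-bases and on ring spectra of height
one. Section 4 contains the construction (Theorem \ref{construction}). In
section 5 we apply it twice, to a monoid ring and to a free $\Einf$ ring, and
obtain the two theorems above.

\subsection{Notation}

For abelian groups and rings, \emph{complete} means $p$-adically complete and
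separated, and \emph{torsion-free} means $p$-torsion-free. We write $C\langle
t_i\rangle$ for the completion of the polynomial ring $C[t_i]$. By successive
approximation, a complex of complete torsion-free groups which is exact mod $p$
is exact. In particular, a map of such groups which is bijective mod $p$ is
bijective.

$\Sph$ is the $K(1)$-local sphere, $\wedge$ is the smash product, and $\otimes$
is its $K(1)$-localization, so that $K_*^\wedge X = \pi_*(K \otimes X)$. A
\emph{ring spectrum} is a homotopy commutative one. An \emph{$\Einf$ structure}
on a ring spectrum $R$ is an $\Einf$ ring $X$ with an equivalence of ring
spectra $X \simeq R$. Two of these are \emph{inequivalent} if there is no
equivalence at all between the $\Einf$ rings.

For $a \in \Lambda$, we write $a'$ for the termwise derivative with respect to
$x$, and $v(a)$ for the $x$-adic valuation of the image of $a$ in $k((x))$.

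\section{Background on deformation theory}

\subsection{\texorpdfstring{$p$}{p}-bases}

\begin{definition}
  A family $(t_i)$ in a ring $C$ is a \textbf{$p$-basis} if each element of
  $C/p$ is a finite sum $\sum_e a_e^p t^e$ for unique $a_e \in C/p$, where $t^e$
  runs over the monomials in the $t_i$ with all exponents less than $p$.
\end{definition}

If $C$ has a $p$-basis, then the Frobenius of $C/p$ is flat. A map $D \to D_1$
of $\F_p$-algebras is \textbf{relatively perfect} if its relative Frobenius $D_1
\otimes_{D,\mathrm{Frob}} D \to D_1$ is an isomorphism. If $D$ has a $p$-basis,
this says exactly that its image is a $p$-basis of $D_1$. \'Etale maps are
relatively perfect \cite[Tag 0EBS]{Stacks}, and hence so are ind-\'etale maps.

\begin{example}\label{bases}
  A perfect $\F_p$-algebra has the empty $p$-basis. Adjoining polynomial
  variables to a ring with a $p$-basis adds those variables to the $p$-basis.
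  Since $k((x))$ has degree $p$ over $k((x))^p = k((x^p))$, any element of
  $\Lambda$ which is not a $p$th power mod $p$ is a $p$-basis of $\Lambda$.
\end{example}

A \textbf{Frobenius lift} is a ring endomorphism $\psi$ with $\psi(a) \equiv
a^p$ mod $p$. The next lemma makes it unnecessary to assume any $x$-adic
continuity.

\begin{lemma}\label{determined}
  \hfill
  \begin{enumerate}[(a)]
  \item Let $C$ be a ring with a one-element $p$-basis $x$, and let $\psi$ be a
    Frobenius lift on a complete ring containing $C$. Then $\psi|_C$ is
    determined by $\psi(x)$, and takes values in the $p$-adic closure of
    $C[\psi(x)]$.
  \item Every ring endomorphism $\phi$ of $\Lambda$ satisfies the chain rule
    $\phi(a)' = \phi(a')\,\phi(x)'$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Fix $N \ge 1$. Iterating the definition of a $p$-basis, we see that the
  subring of $C$ generated by $x$ and the $p^N$th powers surjects onto $C/p$. It
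  therefore surjects onto $C/p^N$. Since $\psi(a^{p^N}) \equiv a^{p^{N+1}}$ mod
  $p^N$, both claims in (a) hold mod $p^N$.

  In (b), both sides are derivations of $\Lambda$ along $\phi$. They agree on
  $x$ and vanish mod $p^N$ on $p^N$th powers, so they agree mod $p^N$. Now let
  $N$ tend to infinity.
\end{proof}

\subsection{Thickenings}

A flat, relatively perfect map has zero cotangent complex, so it lifts uniquely
across square-zero extensions. We use the following form of this principle,
which is the case $I = (p)$ of \cite[Theorem 5.2.5]{Lurie}; the statement is
reproduced in \cite[Definition 2.1 and Theorem 2.4]{Mao}.

\begin{thm}[Lurie]\label{thickening}
  Let $a$ be a connective $\Einf$ ring and put $D = \pi_0(a)/p$. Suppose that
  $D$ is almost perfect (for example, a finite cell module) over $a$, and that
  its Frobenius is flat. Let $D \to D_1$ be relatively perfect. Then there is a
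  connective $p$-complete $\Einf$ $a$-algebra $b$ with $b \wedge_a D \simeq D_1$
  as $D$-algebras, such that
  \[ \Maps_a(b, c) \to \Hom_D(D_1, \pi_0(c)/p) \]
  is an equivalence for every connective $p$-complete $\Einf$ $a$-algebra $c$.
\end{thm}

\section{Background on homotopy theory}

\subsection{Ordinary ring spectra}

\begin{definition}
  A ring spectrum $R$ is \textbf{ordinary} if $\pi_*R$ is even with a unit in
  degree 2, $\pi_0R$ is complete and torsion-free, and the formal group of $R$
  has height exactly one over $\pi_0(R)/p$.
\end{definition}

Both $K$ and $\LE = E_2[x^{-1}]^\wedge_p$ are ordinary, where $x = u_1$ is the
Lubin-Tate parameter. An ordinary ring spectrum is complex orientable, Landweber
exact and $K(1)$-local, and $K(1)$-localization agrees with $p$-completion on
its modules (see \cite[Proposition 7.10]{HS}). It is determined by its formal
group law, in the following standard sense.

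\begin{proposition}[{\cite{Landweber}, \cite[Section 2.1]{HS}}]\label{landweber}
  Let $R$ and $X$ be complex oriented ring spectra, with $R$ ordinary. Any
  isomorphism of graded rings $\pi_*X \cong \pi_*R$ which matches the formal
  group laws is induced by an equivalence of ring spectra.
\end{proposition}

Indeed, both spectra represent the multiplicative homology theory $MU_*(-)
\otimes_{MU_*} \pi_*R$, and there are no nonzero phantom maps between even
Landweber exact spectra such as $X$, $X \wedge X$ and $R$.

\subsection{The \texorpdfstring{$K$}{K}-based Adams resolution}

Write $K^{[s]} = K^{\otimes(s+1)}$. These form a cosimplicial $\Einf$ ring
$K^{[\bullet]}$.

\begin{lemma}\label{resolution}
  Let $R$ be ordinary. Then each $K^{[s]} \otimes R$ is ordinary, every
  $p$-basis of $\pi_0R$ is a $p$-basis of $\pi_0(K^{[s]} \otimes R)$, and the
  complex
  \[ 0 \to \pi_*R \to \pi_*(K^{[0]} \otimes R) \to \pi_*(K^{[1]} \otimes R) \to
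    \dotsb \]
  is exact.
\end{lemma}

\begin{proof}
  By Landweber exactness, $\pi_*(KU^{\wedge(s+1)} \wedge R)$ is even and flat
  over $\pi_*R$. In degree zero it is the $(s+1)$st tensor power of the
  $\pi_0R$-algebra $V$ classifying isomorphisms from $\Gm$ to the formal group
  of $R$. These groups are torsion-free, so $K(1)$-localization just completes
  them. Thus $K^{[s]} \otimes R$ is ordinary.

  Lazard's theorem says that the algebra classifying isomorphisms between two
  formal groups of the same exact finite height over an $\F_p$-algebra is
  faithfully flat and ind-\'etale \cite[Theorem 5.23]{Goerss}. This applies to
  $\pi_0(R)/p \to V/p$. Ind-\'etaleness gives the claim about $p$-bases.
  Faithfully flat descent shows that the complex is exact mod $p$, and so it is
  exact.
\end{proof}

\section{\texorpdfstring{$\Einf$}{E-infinity} structures from
  \texorpdfstring{$p$}{p}-bases}

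We first put Theorem \ref{thickening} into periodic form.

\begin{lemma}\label{lifting}
  Let $A^\bullet$ be a cosimplicial ordinary $\Einf$ ring, and let
  $\pi_0A^\bullet \to C^\bullet$ be a map of cosimplicial complete torsion-free
  rings which, in each degree, carries some $p$-basis to a $p$-basis. Then this
  map is induced by a map $A^\bullet \to B^\bullet$ of cosimplicial ordinary
  $\Einf$ rings.
\end{lemma}

\begin{proof}
  Consider a single degree $\pi_0A \to C$. Let $a = \tau_{\ge 0}A$, and let $u
  \in \pi_2A$ be a unit. The $a$-module $\pi_0(A)/p$ is the iterated cofiber
  $a/(p,u)$, so Theorem \ref{thickening} applies to $\pi_0(A)/p \to C/p$. It
  gives a connective $p$-complete $a$-algebra $b$ with $b/(p,u) \simeq C/p$. The
  long exact sequence for $u$ shows that $\pi_*(b/p) = (C/p)[u]$. As this is
  even and $b$ is $p$-complete, $\pi_*b$ is even, complete and torsion-free,
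  with reduction $(C/p)[u]$. Hence $\pi_*b = (\pi_0b)[u]$. The universal
  property of $b$, with target the discrete ring $C$, gives a $\pi_0A$-algebra
  map $\pi_0b \to C$. This is bijective mod $p$, and so bijective. Thus
  \[ B = A \wedge_a b = b[u^{-1}] \]
  is an ordinary $\Einf$ $A$-algebra with $\pi_0B = C$.

  If $Y$ is any ordinary $\Einf$ $A$-algebra, the universal property with
  targets $\tau_{\ge 0}Y$ and $\pi_0Y$ gives
  \[ \Maps_A(B,Y) \simeq \Maps_a(b, \tau_{\ge 0}Y) \simeq \Maps_a(b, \pi_0Y)
    \simeq \Hom_{\pi_0A}(C, \pi_0Y). \]
  Therefore $(A \to B) \mapsto (A, \pi_0B)$ is an equivalence from the
  $\infty$-category of arrows constructed in this way to the $\infty$-category
  of pairs $(A,C)$ satisfying the hypotheses. Apply its inverse to $(A^\bullet,
  C^\bullet)$.
\end{proof}

\begin{definition}
  A $K(1)$-local $\Einf$ ring $P$ is \textbf{polynomial} on elements $t_i \in
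  \pi_0P$ if the monomials in the $t_i$ define an equivalence $L_{K(1)}\bigvee
  \Sph \to P$.
\end{definition}

The basic example is the monoid ring $\Sph[t] = L_{K(1)}\Sigma^\infty_+\N$, and
likewise in several variables. If $P$ is polynomial and $R$ is ordinary, then $R
\otimes P$ is ordinary, with $\pi_0(R \otimes P) = (\pi_0R)\langle t_i\rangle$.

\begin{thm}\label{construction}
  Let $R$ be an ordinary ring spectrum, let $(r_i)_{i \in I}$ be a $p$-basis of
  $\pi_0R$, and let $P$ be polynomial on $(t_i)_{i \in I}$. Then $R$ has an
  $\Einf$ structure $X$ which receives an $\Einf$ map $P \to X$ sending $t_i$ to
  $r_i$.
\end{thm}

\begin{proof}
  Sending $t_i$ to $r_i$ defines a map of cosimplicial
  $\pi_0K^{[\bullet]}$-algebras
  \[ \pi_0(K^{[\bullet]} \otimes P) = (\pi_0K^{[\bullet]})\langle t_i\rangle \to
    \pi_0(K^{[\bullet]} \otimes R). \]
  By Lemma \ref{resolution} for $K$, the rings $\pi_0K^{[s]}$ have the empty
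  $p$-basis, so the $t_i$ are a $p$-basis of each term of the source. By the
  same lemma for $R$, the $r_i$ are a $p$-basis of each term of the target.
  Lemma \ref{lifting} now gives a map $K^{[\bullet]} \otimes P \to B^\bullet$ of
  cosimplicial $\Einf$ rings and, by periodicity, an isomorphism of cosimplicial
  $\pi_*K^{[\bullet]}$-algebras
  \begin{equation}\label{comparison}
    \pi_*B^\bullet \cong \pi_*(K^{[\bullet]} \otimes R).
  \end{equation}
  Define
  \[ X = \Tot B^\bullet. \]
  This is an $\Einf$ $P$-algebra. By Lemma \ref{resolution}, its Bousfield-Kan
  spectral sequence is concentrated on the 0-line at $E_2$. So $\pi_*X$ is the
  equalizer of the cofaces $d^0, d^1: \pi_*B^0 \to \pi_*B^1$, and
  \eqref{comparison} identifies this ring with $\pi_*R$, taking $t_i$ to $r_i$.

  It remains to compare formal group laws. Choose complex orientations $e_X$ of
  $X$ and $e_R$ of $R$, which exist by evenness. For $Z = \CP$ or $\CP \times
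  \CP$, both $(B^s)^*Z$ and $(K^{[s]} \otimes R)^*Z$ are obtained from
  $(K^{[s]})^*Z$ by extending the coefficients of power series. Thus
  \eqref{comparison} identifies them, compatibly with cofaces and with the
  multiplication on $\CP$. In cosimplicial degree zero we can then write $e_R =
  g(e_X)$, for a power series $g$ over $\pi_*B^0$ with leading coefficient 1.
  The two cofaces agree on $e_R$, which comes from $R$, and on $e_X$, which
  comes from $X$. Since the common image of $e_X$ is an orientation of $B^1$, it
  follows that $d^0g = d^1g$. So $g$ has coefficients in $\pi_*X$.

  Now $g(e_X)$ is an orientation of $X$. Its formal group law agrees with that
  of $e_R$ over $\pi_*B^0$, and hence over the subring $\pi_*X = \pi_*R$.
  Proposition \ref{landweber} gives the equivalence $X \simeq R$.
\end{proof}

\section{Power operations and exotic structures}

\subsection{Background on \texorpdfstring{$\theta$}{theta}-algebras}

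We recall the following from \cite{Hopkins}. If $X$ is a $K(1)$-local $\Einf$
ring, then $\pi_0X$ is naturally a \textbf{$\theta$-algebra}. In particular, it
has an operation $\theta$ such that $\theta(0) = 0$, the difference $\theta(a+b)
- \theta(a) - \theta(b)$ is an integral polynomial in $a$ and $b$, and
\[ \psi(a) = a^p + p\theta(a) \]
is a ring homomorphism. On a torsion-free ring, a $\theta$-algebra structure is
the same thing as a Frobenius lift $\psi$.

The element $\theta(a)$ is obtained by evaluating the total power
$\Sigma^\infty_+B\Sigma_p \to X$ of $a$ on a certain class in the kernel of
$\pi_0L_{K(1)}\Sigma^\infty_+B\Sigma_p \to \pi_0\Sph$. Since $\N$ is discrete,
the total power of $t \in \pi_0\Sph[t]$ factors through $B\Sigma_p \to *$.
Therefore
\begin{equation}\label{strict}
  \theta(t) = 0 \quad\text{in } \pi_0\Sph[t].
\end{equation}

\subsection{Constructing inequivalent \texorpdfstring{$\Einf$}{E-infinity}
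  structures}

For a unit $t \in \Lambda$, put
\[ \nu(t) = v(t'/t) \in \Z \cup \{\infty\}. \]

\begin{lemma}\label{invariant}
  Let $t \in \Lambda$ be a unit with $\nu(t) < \infty$.
  \begin{enumerate}[(a)]
  \item For every ring automorphism $\sigma$ of $\Lambda$, we have $\nu(\sigma
    t) = \nu(t)$.
  \item If $\psi$ is a Frobenius lift on $\Lambda$ with $\psi(t) = t^p$, then
    $(1-p)\nu(t) = v(\psi(x)'/p)$. In particular, $\nu(t)$ depends only on
    $\psi$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By Lemma \ref{determined}(b), every endomorphism $\phi$ of $\Lambda$ satisfies
  \begin{equation}\label{dlog}
    \phi(t)'/\phi(t) = \phi(t'/t)\,\phi(x)'.
  \end{equation}
  For (b), take $\phi = \psi$. The left side is $pt'/t$, and $\psi(x)' =
  p(x^{p-1} + \theta(x)')$. Dividing by $p$ gives
  \[ t'/t \equiv (t'/t)^p \cdot \psi(x)'/p \pmod{p}, \]
  and we take valuations.

  For (a), recall why the induced automorphism $\sigma$ of $k((x))$ preserves
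  $v$; the argument is classical, and a version appears in \cite[Proposition
  6.7]{V}. Elements of $1 + xk[[x]]$ have roots of all orders prime to $p$, so
  their images have valuation zero. Hence $\sigma(xk[[x]]) \subseteq k[[x]]$.
  For $a \in k[[x]]$, this gives $v(\sigma x) + Nv(\sigma a) \ge 0$ for all $N
  \ge 1$, so $\sigma a \in k[[x]]$. The same holds for $\sigma^{-1}$. Thus
  $\sigma$ restricts to an automorphism of $k[[x]]$, and preserves $v$. In
  particular $v(\sigma x) = 1$, so $v(\sigma(x)') = 0$, and (a) follows from
  \eqref{dlog}.
\end{proof}

\begin{thm}\label{exotic}
  For each $m \ge 1$ prime to $p$, there is an $\Einf$ structure $X_m$ on $\LE$
  in which $\theta(1 + x^m) = 0$. The $X_m$ are pairwise inequivalent, so at
  most one of them is equivalent to the $K(1)$-localization of the $\Einf$ ring
  $E_2$.
\end{thm}

\begin{proof}
  The unit $t_m = 1 + x^m$ is a $p$-basis of $\Lambda$ by Example \ref{bases},
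  and $\nu(t_m) = m-1$. Theorem \ref{construction} gives an $\Einf$ structure
  $X_m$ on $\LE$ and an $\Einf$ map $\Sph[t] \to X_m$ sending $t$ to $t_m$. By
  \eqref{strict}, $\theta(t_m) = 0$.

  An $\Einf$ equivalence $X_m \to X_n$ induces an automorphism $\sigma$ of
  $\Lambda$ such that the Frobenius lift of $X_n$ raises both $\sigma t_m$ and
  $t_n$ to their $p$th powers. By Lemma \ref{invariant},
  \[ m - 1 = \nu(t_m) = \nu(\sigma t_m) = \nu(t_n) = n-1. \qedhere \]
\end{proof}

\begin{remark}
  Our examples differ from those of \cite[Proposition 6.9]{V}, where the lifts
  $\psi_0(x) = x^p$ and $\psi(x) = x^p + p$ are compared mod $p^2$. That pair
  would need a finer comparison: since $\psi(x-p) = x^p \equiv (x-p)^p$ mod
  $p^2$, the substitution $x \mapsto x-p$ conjugates them mod $p^2$.
\end{remark}

\subsection{Realizing all \texorpdfstring{$\theta$}{theta}-algebra structures}

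To prescribe $\theta(x)$ arbitrarily, we replace the monoid ring by a free
algebra.

\begin{thm}[{McClure \cite[Chapter IX]{BMMS}; see \cite{Hopkins}}]\label{free}
  Let $P$ be the free $K(1)$-local $\Einf$ ring on a class $z$ of degree zero.
  Then $K_*^\wedge P$ is even, and $K_0^\wedge P = \Z_p\langle z, \theta z,
  \theta^2z, \dotsc\rangle$. Equivalently, $P$ is polynomial on the $\theta^iz$.
\end{thm}

\begin{thm}\label{one cell}
  For every $f \in \Lambda$, there is an $\Einf$ structure on $\LE$ in which
  $\theta(x) = f$.
\end{thm}

\begin{proof}
  The ring spectrum $\LE \otimes \Sph[y_1, y_2, \dotsc]$ is ordinary, and its
  coefficient ring $\Lambda\langle y_1, y_2, \dotsc\rangle$ has the $p$-basis
  $x, y_1, y_2, \dotsc$. Apply Theorem \ref{construction} with $P$ as in Theorem
  \ref{free}, sending $z$ to $x$ and $\theta^iz$ to $y_i$. This gives an $\Einf$
  structure $T$ on that ring spectrum in which
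  \[ \theta(x) = y_1, \qquad \theta(y_i) = y_{i+1}. \]

  Let $\Lambda_i = \Lambda\langle y_1, \dotsc, y_i\rangle$. This is a closed
  subring of $\pi_0T$, and $\Lambda_i \cap p\pi_0T = p\Lambda_i$. Lemma
  \ref{determined}(a) gives $\psi(\Lambda) \subseteq \Lambda_1$. Hence $\psi$,
  and so also $\theta$, carries $\Lambda_i$ into $\Lambda_{i+1}$. By induction
  and the addition formula for $\theta$, the elements $w_i = \theta^i(y_1 - f)$
  satisfy
  \[ w_i \in y_{i+1} + \Lambda_i \qquad (i \ge 0). \]
  This change of variables is triangular, so
  \begin{equation}\label{triangular}
    \pi_0(T)/p = k((x))[w_0, w_1, \dotsc].
  \end{equation}

  Now form the pushout of $K(1)$-local $\Einf$ rings
  \[ X = T \otimes_P \Sph, \]
  where this time $P \to T$ sends $z$ to $w_0$, and $P \to \Sph$ sends $z$ to
  $0$. The second map kills every $\theta^iz$, so it extends to a $P$-module map
  from the iterated cofiber $P/(z, \theta z, \dotsc)$ to $\Sph$. This is a
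  $K(1)$-equivalence, since by Theorem \ref{free} the $\theta^iz$ are a regular
  sequence in $(K_*^\wedge P)/p$ with quotient $K_*/p$. Thus $X$ is the
  $p$-completion of $T/(w_0, w_1, \dotsc)$. By \eqref{triangular},
  \[ \pi_*(X/p) = \pi_*(T)/(p, w_0, w_1, \dotsc) = \pi_*(\LE)/p. \]
  So the map of ring spectra $\LE \to T \to X$ is an equivalence mod $p$, and
  hence an equivalence. In $\pi_0X$ we have $\theta(x) = y_1 = f$.
\end{proof}

\begin{corollary}\label{realization}
  Every $\theta$-algebra structure on $\Lambda$ is induced by an $\Einf$
  structure on $\LE$. Moreover, let $A$ be a $\theta$-algebra with an action of
  $\Z_p^\times$ commuting with $\theta$, and suppose that $A \cong K_0^\wedge
  E_2$ as rings with $\Z_p^\times$-action. Then there is an $\Einf$ structure
  $X$ on $\LE$ with $K_0^\wedge X \cong A$ as $\theta$-algebras with
  $\Z_p^\times$-action.
\end{corollary}

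\begin{proof}
  Identify $A$ with $K_0^\wedge E_2 = \pi_0(K \otimes \LE)$. By Lemma
  \ref{resolution}, both $\Lambda$ and $A$ are complete and torsion-free with
  $p$-basis $x$. By Lemma \ref{determined}(a), a $\theta$-algebra structure on
  either ring is determined by $\theta(x)$. Both claims therefore follow from
  Theorem \ref{one cell}, once we know that $\theta(x) \in A$ lies in $\Lambda$.

  This element is $\Z_p^\times$-invariant, because $x$ is. The ring $A/p$
  classifies isomorphisms from $\Gm$ to a height one formal group over $k((x))$.
  It is thus the ring of functions on a torsor for $\Aut(\Gm) = \Z_p^\times$,
  and its invariants are $k((x))$. So every invariant element of $A$ has the
  form $a_0 + pa_1$ with $a_0 \in \Lambda$, and $a_1$ is again invariant since
  $A$ is torsion-free. Repeating this and using completeness shows that
  $A^{\Z_p^\times} = \Lambda$.
\end{proof}

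\end{document}
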